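\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\Wh}{\widehat W}
\newcommand{\step}[1]{\medskip\noindent{\bf step #1}}

\begin{document}

\title{A short proof of strongly anisotropic type II blow up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collot, Merle and Rapha\"el constructed a finite codimensional set of solutions to the energy super critical heat equation $\pa_tu=\Delta u+|u|^{p-1}u$ in $\R^{d+1}$ which blow up at one point by concentrating the $d$ dimensional soliton, at a scale that varies along the last direction. We give a short proof of their theorem, valid in the whole range $d\geq 11$, $p>p_{JL}(d)$. The scale is prescribed in advance by a polynomial solution of a linear heat equation. The flow is then controlled by one weighted bound for Duhamel's formula and one pair of explicit barriers. No spectral analysis, modulation or energy estimate is needed.
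\end{abstract}

\maketitle

\section{Introduction}

\subsection{On type II blow up}

This paper is about singularities of the equation
\begin{equation}\label{heat}
\pa_tu=\Delta u+|u|^{p-1}u,\qquad u_{|t=0}=u_0,\qquad x\in\R^n.
\end{equation}
For $u_0\in\mathcal C^\infty_c$ there is a unique maximal bounded classical solution. It depends continuously on $u_0$ in $L^\infty$, and if its life time $T$ is finite then $\|u(t)\|_{L^\infty}\to+\infty$ as $t\to T$, see \cite{QS}. In the self similar variables of Giga and Kohn \cite{GK},
\begin{equation}\label{selfsim}
u(t,x)=\frac1{(T-t)^{\frac1{p-1}}}\,v\Big(t,\frac x{\sqrt{T-t}}\Big),
\end{equation}
the blow up is of {\it type I} if $v$ stays bounded, and of {\it type II} otherwise.

Radial type II solutions in $\R^d$ are known to exist above the Joseph--Lundgren exponent:
\begin{equation}\label{range}
d\geq 11,\qquad p>p_{JL}(d)=1+\frac4{d-4-2\sqrt{d-1}}.
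\end{equation}
They involve two steady states. The first one is singular,
$$
\Phi(r)=\frac{c_\infty}{r^m},\qquad m=\frac2{p-1},\qquad c_\infty^{p-1}=m(d-2-m),
$$
and the second one is the soliton
\begin{equation}\label{soliton}
Q''+\frac{d-1}rQ'+Q^p=0,\qquad Q(0)=1,\quad Q'(0)=0.
\end{equation}
Under \eqref{range} the equation
\begin{equation}\label{gamma}
\gamma(d-2-\gamma)=pc_\infty^{p-1}
\end{equation}
has two distinct positive roots. We let $\gamma$ be the smaller one and set $\alpha=\gamma-m$. Herrero and Vel\'azquez \cite{HV}, see also \cite{Mi,MS}, found for each integer $\ell>\frac\alpha2$ a radial solution which concentrates $Q$ at the scale $(T-t)^{\ell/\alpha}$. Collot \cite{Co} obtained such bubbles on general bounded domains by energy methods.

\subsection{Anisotropic bubbles}

Take now $n=d+1$, and write $x=(y,z)\in\R^d\times\R$, $r=|y|$. Collot, Merle and Rapha\"el \cite{CMR} discovered that the $d$ dimensional bubble can be reconnected, along the $z$ axis, to a solution with compactly supported data. A different anisotropic mechanism, based on a collapsing tube, was found recently in \cite{DMWZ}. Our purpose is to give a short proof of the theorem of \cite{CMR}, in the following form.

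Let $\mathcal C$ be the space of functions of $\mathcal C^\infty_c(\R^{d+1},\R)$ with cylindrical symmetry, that is, which depend only on $(r,z)$. Let $P_{2\ell}$ be the Hermite polynomial of degree $2\ell$, which is even and solves $-P''+\frac z2P'=\ell P$. We take it with positive leading coefficient and norm one in $L^2(\frac1{2\sqrt\pi}e^{-z^2/4}dz)$.

\begin{theorem}[Anisotropic bubbles and their finite codimensional stability]\label{main}
Assume \eqref{range} and let $\ell>\frac\alpha2$ be an integer. Pick any $b^*>0$, and any $a^*>0$ small enough that $1+a^*P_{2\ell}>0$ on $\R$. Then for every small enough $T>0$ there are a function $u_*\in\mathcal C$ and a subspace $\mathcal E\subset\mathcal C$ of dimension at most $(\ell+1)^2$ with the following property. For every $\varphi\in\mathcal C$ with $\|\varphi\|_{L^\infty}\leq T^{\ell+1}$ there exists $e\in\mathcal E$ such that the solution of \eqref{heat} with
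$$u_0=u_*+\varphi+e$$
blows up at time $T$, at the origin only, and reads in the variables \eqref{selfsim}
$$
v(t,r,z)=\frac1{D(t,z)^{\frac2{p-1}}}Q\Big(\frac r{D(t,z)}\Big)+V(t,r,z),\qquad 0\leq t<T,
$$
with the following description.

\noindent{\em 1. Reconnection function}:
\begin{equation}\label{lawD}
D(t,z)=\sqrt{b(t)}\,\big(1+a(t)P_{2\ell}(z)\big)^{\frac1\alpha},\qquad b(t)=b^*(T-t)^{\frac{2\ell-\alpha}\alpha},\qquad a(t)=a^*.
\end{equation}
\noindent{\em 2. Remainder and blow up speed}: for some constants $C,\epsilon,c>0$,
\begin{equation}\label{decayV}
(\sqrt b)^{\frac2{p-1}}\|V(t)\|_{L^\infty}\leq C(T-t)^\epsilon,
\end{equation}
\begin{equation}\label{speed}
\|u(t)\|_{L^\infty}=\frac{c\,(1+o(1))}{(T-t)^{\frac2{p-1}\frac\ell\alpha}}\quad\text{as }t\to T.
\end{equation}
\end{theorem}

\noindent{\em Comments on the result}.

\medskip\noindent{\em 1. Comparison with \cite{CMR}.} Theorem \ref{main} contains Theorem 1.1 of \cite{CMR}. That statement has two further assumptions, $p\geq3$ and $\sqrt\Delta>2$, where $\Delta$ is the discriminant of \eqref{gamma}. It gives the laws for $a$ and $b$ up to factors $1+o(1)$, with constants $a^*\ll1$ and $b^*$ which depend on the data. Here these constants are prescribed and the laws are exact.

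\medskip\noindent{\em 2. Finite codimension.} This has the same meaning as in \cite{CMR}: every small perturbation of the data can be compensated by adjusting finitely many parameters. As there, the parameters come from Brouwer's theorem, and we do not prove that the resulting set is a manifold. We have not tried to minimize the number of parameters. If $\varphi$ is even in $z$, the proof can be run among even functions and gives an even solution.

\medskip\noindent{\em 3. Other reconnections.} The proof uses only that $1+a^*P_{2\ell}$ is an even, positive polynomial of degree exactly $2\ell$. Theorem \ref{main} therefore holds with any such polynomial in \eqref{lawD}.

\medskip
The proof in \cite{CMR} diagonalizes the linearized operator around a concentrated soliton, derives modulation equations, and controls the remainder by a hierarchy of weighted $L^2$ and $W^{1,q}$ energy estimates. We replace all of this by two arguments.

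\medskip\noindent{\em Away from the axis: a linear estimate.} The function $h=r^\gamma(\Phi-u)$ solves a heat equation with no potential, in which the variable $r$ has effective dimension $d-2\gamma>2$. A soliton of scale $\la$ corresponds to $h\approx c_0\la^\alpha$ for $r\gg\la$, and \eqref{lawD} says that $\la^\alpha$ is a polynomial in time and $z$. This polynomial is the trace on the axis of a polynomial solution $H$ of the linear equation. We treat the {\it whole} nonlinear term as a source, including in the core $r\lesssim\la$ where it is not small. Since the core is thin and the effective dimension exceeds two, the influence of this source decays like a power of $\la/r$. Hence a crude bound on $u$, with any constant, gives $h\approx H$ for $r\gg\la$, once finitely many Taylor coefficients at the blow up point have been cancelled.

\medskip\noindent{\em Near the axis: two barriers.} In the remaining thin tube, the boundary values of $u$ are now known precisely. A multiple of a soliton by a constant below one is a strict supersolution, and a multiple by a constant above one is a strict subsolution. The margin absorbs the derivatives in $t$ and $z$. This traps $u$ near the soliton of scale $\la$ and improves the crude bound.

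\medskip
Several ingredients come from earlier work. The profile and the law \eqref{lawD} are those of \cite{CMR}, but no result of that paper is used. The scheme of linearizing at $\Phi$ outside, comparing with rescaled solitons inside, and removing finitely many modes by a topological argument is due to Herrero and Vel\'azquez in the radial case \cite{HV,Mi,MS}. The conjugation by $r^\gamma$ and barriers made of multiples of steady states are classical. Subtracting a Taylor polynomial from the fundamental solution goes back to Bers \cite{Be}, see Han \cite{Ha} for parabolic equations. The cut off in Section \ref{secchoice} is the usual one from invariant manifold theory. Finally, there is a close elliptic analogue in Sz\'ekelyhidi's minimal hypersurfaces with cylindrical tangent cones \cite{Sz}, where a homogeneous Jacobi field dictates the scale at which each slice of the cone is smoothed. Our argument depends on the maximum principle, so unlike the energy method of \cite{CMR} it is not a model for dispersive problems.

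\subsection*{Notations}
We let $f(u)=|u|^{p-1}u$ and
$$
N=d-2\gamma>2,\qquad \beta=\frac{2\ell}\alpha>1.
$$
We have $\alpha>2$. Indeed \eqref{range} implies $m+2<\frac{d-2}2$, and $(m+2)(d-4-m)<(m+2)(d-2-m)=pc_\infty^{p-1}$, so that $m+2<\gamma$. For a function $g(r)$ and $\mu>0$ we set
$$
g_\mu(r)=\mu^{-m}g(r/\mu),\qquad \Lambda g=mg+r\pa_rg,\qquad\text{so that}\quad \mu\pa_\mu g_\mu=-(\Lambda g)_\mu .
$$
We use the following classical facts about the ODE \eqref{soliton} in the range \eqref{range}, see \cite{Li,GNW,KS}. The function $Q$ is decreasing, $0<Q<\Phi$, $\Lambda Q>0$, and there are $c_0,\delta_0>0$ such that as $r\to+\infty$
$$
Q=\Phi-c_0r^{-\gamma}+O(r^{-\gamma-\delta_0}),\qquad \Lambda Q=\alpha c_0r^{-\gamma}+O(r^{-\gamma-\delta_0}).
$$
We fix $\delta$ and $k$ by
\begin{equation}\label{delta}
0<\delta<\min\Big\{1,\ \delta_0,\ N-2,\ \frac1{\beta-1}\Big\},\qquad k=2\ell+(\beta-1)\delta\in(2\ell,2\ell+1).
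\end{equation}
The symbols $\lesssim$ and $\simeq$ denote one sided and two sided bounds with constants depending only on $d,p,\ell,a^*,b^*,\delta$. A further dependence is shown by a subscript. The above facts give, for all $\mu,r>0$,
\begin{gather}
Q_\mu\simeq(\mu+r)^{-m},\qquad (\Lambda Q)_\mu\simeq\frac{\mu^\alpha}{(\mu+r)^\gamma},\qquad |(\Lambda^2Q)_\mu|\lesssim Q_\mu,\label{Q1}\\
0<r^\gamma(\Phi-Q_\mu)\lesssim\min\{r,\mu\}^\alpha,\qquad \big|r^\gamma(\Phi-Q_\mu)-c_0\mu^\alpha\big|\lesssim\mu^\alpha\Big(\frac\mu r\Big)^\delta,\label{Q2}
\end{gather}
where the bound on $\Lambda^2Q$ uses $r^2Q''=-(d-1)rQ'-r^2Q^p$.

{\it From now on we translate time, so that the data is given at $t=-T$ with $0<T\leq1$ and the blow up time is $t=0$.} The parabolic distances to the blow up point, in the whole space and along the axis, are
$$
\rho=\sqrt{|t|+r^2+z^2},\qquad \sigma=\sqrt{|t|+z^2}.
$$
Degrees and homogeneity refer to the scaling $(t,x)\mapsto(\mu^2t,\mu x)$. Finally, $\chi$ is a smooth even function on $\R$ with $0\leq\chi\leq1$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$.

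\section{A linear estimate at the singular steady state}

\subsection{Reduction to a heat equation}

Let $u$ be a cylindrical solution of \eqref{heat} and let
$$
h=r^\gamma(\Phi-u),\qquad \A=\pa_r^2+\frac{N-1}r\pa_r+\pa_z^2.
$$
By \eqref{gamma}, $(\Delta+p\Phi^{p-1})(r^{-\gamma}h)=r^{-\gamma}\A h$. Since $\Delta\Phi+\Phi^p=0$, this gives
\begin{equation}\label{eqh}
\pa_th-\A h=F(u),\qquad F(u)=-r^\gamma\big[f(u)-\Phi^p-p\Phi^{p-1}(u-\Phi)\big].
\end{equation}

The fundamental solution of $\pa_t-\A$, for the measure $d\mu=r^{N-1}drdz$ on $r>0$, is the product of the Bessel heat kernel \cite[Chapter XI]{RY} and of the Gaussian in $z$. Write $X=(t,r,z)$, $X'=(t',r',z')$ and $s=t-t'$. By Poisson's integral for the Bessel function $I_{N/2-1}$, this kernel is
\begin{equation}\label{kernel}
G(X,X')=\frac{c_N}{s^{\frac{N+1}2}}\int_0^\pi\exp\Big(-\frac{r^2+r'^2-2rr'\cos\theta+(z-z')^2}{4s}\Big)\sin^{N-2}\theta\,d\theta
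\end{equation}
for $s>0$, and $G=0$ for $s\leq0$. It is nonnegative, even in $r$, and homogeneous of degree $-N-1$.

To an initial value $w_0$ and a source $F$ on $[-T,0)$ we associate the measure
$$
d\nu=w_0\,d\mu\otimes\delta_{\{t=-T\}}+F\,d\mu\,dt .
$$
Duhamel's formula states that a solution of $\pa_tw-\A w=F$, $w(-T)=w_0$ is given for $t>-T$ by
\begin{equation}\label{duhamel}
w(X)=\int G(X,X')\,d\nu(X').
\end{equation}
It holds when $w$ is $\mathcal C^1$ in $t$ and $\mathcal C^2$ in $(r,z)$ up to $r=0$, with $\pa_rw=0$ there, and grows at most polynomially together with these derivatives. Because $\gamma>\alpha>2$, the function $h=c_\infty r^\alpha-r^\gamma u$ has these properties on the existence interval of $u$ whenever $u(-T)\in\mathcal C$.

\subsection{Expansion at the blow up point}

Let $\mathcal H$ be the space of polynomials $q$ in $(t,r^2,z)$, of degree at most $2\ell$, which solve $\pa_tq=\A q$. Since $\pa_t^jq=\A^jq$, such a polynomial is determined by its values at one time. Hence $\dim\mathcal H\leq(\ell+1)^2$, and
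$$
\|q\|_T=\sup_{x}\frac{|q(-T,x)|}{\rho(-T,x)^{2\ell}}
$$
is a norm on $\mathcal H$. We introduce the weights
\begin{equation}\label{defW}
W=\rho^{2\ell}\Big(\frac{\rho^\beta}r\Big)^\delta=\frac{\rho^{k+\delta}}{r^\delta}\geq\rho^k,\qquad \Wh=(1+\rho)^{\gamma+2}\,W .
\end{equation}
The extra factor in $\Wh$ only serves to allow growth at infinity.

\begin{proposition}[Linear estimate]\label{linear}
Let $0<T\leq1$. To each pair $(w_0,F)$ such that
\begin{equation}\label{hyp}
|w_0|\leq\Wh(-T,\cdot),\qquad |F|\leq r^{-2}\,\Wh\quad\text{for }-T\leq t<0,
\end{equation}
one can associate a polynomial $\Pi=\Pi(w_0,F)\in\mathcal H$, depending linearly on the pair, such that the function \eqref{duhamel} satisfies
\begin{equation}\label{linest}
|w-\Pi|\lesssim W\quad\text{for }|x|\leq1,\ -T<t<0,\qquad\text{and}\qquad \|\Pi\|_T\lesssim T^{\frac{k-2\ell}2}.
\end{equation}
Moreover $\Pi$ is continuous along pointwise convergent sequences of pairs satisfying \eqref{hyp}.
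\end{proposition}

\begin{proof}
We write $\rho'=\rho(X')$. All times are nonpositive, and $-T\leq t'<0$.

\step1 Taylor expansion of the kernel. The function $G(\cdot,X')$ is smooth near $X=0$, even in $r$, and annihilated by $\pa_t-\A$, an operator which lowers degrees by two. So the part $G_j(\cdot,X')$ of degree $j$ in its Taylor series at $0$ belongs to $\mathcal H$ for $j\leq2\ell$. We claim that for all $X$ and $j\leq 2\ell$,
\begin{equation}\label{Gj}
|G_j(X,X')|\lesssim\frac{\rho^j}{\rho'^{N+1+j}}\,\frac{\min\{1,\sqrt T/\rho'\}^{2\ell+1-j}}{(1+\rho')^{\gamma+2}},
\end{equation}
and that for $\rho\leq\rho'/2$,
\begin{equation}\label{Grem}
\Big|G-\sum_{j=0}^{2\ell}G_j\Big|(X,X')\lesssim\frac{\rho^{2\ell+1}}{\rho'^{N+2+2\ell}}\,\frac1{(1+\rho')^{\gamma+2}}.
\end{equation}
Consider first any points with $\rho'=1$ and $\rho\leq\frac12$. The triangle inequality for $\rho$ gives $(r-r')^2+(z-z')^2+|s|\geq\frac14$. The numerator in the exponential of \eqref{kernel} is therefore at least $\frac14-|s|$. It follows that $G$ is smooth in $X$ across $s=0$, and that each of its derivatives is $O_M(s^M)$ for every $M$ when $s>0$. As $s\leq|t'|$, these derivatives are $O_M(|t'|^M)$. Taylor's formula, followed by scaling, gives \eqref{Gj} and \eqref{Grem} with their last factors replaced by
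$$(|t'|/\rho'^2)^M\leq\min\{1,\sqrt T/\rho'\}^{2M}.$$
Since $\min\{1,\sqrt T/\rho'\}\leq2/(1+\rho')$, the claim follows by taking $M$ large.

\step2 Definition of $\Pi$. Let $d\tilde\nu=(1+\rho')^{-\gamma-2}d|\nu|$. Since $\delta<N-2$, \eqref{hyp} gives for all $S>0$
$$
\tilde\nu(\{\rho'\leq S\})\lesssim S^{k+\delta+1}\int_0^Sr^{N-1-\delta}dr+S^{k+\delta+3}\int_0^Sr^{N-3-\delta}dr\lesssim S^{k+N+1}.
$$
We sum over dyadic shells, using $2\ell<k<2\ell+1$, and obtain
\begin{equation}\label{dyadic}
\int_{\rho'\leq S}\frac{d\tilde\nu}{\rho'^{N+1+j}}\lesssim S^{k-j}\quad(j\leq2\ell),\qquad\int_{\rho'>S}\frac{d\tilde\nu}{\rho'^{N+2+2\ell}}\lesssim S^{k-2\ell-1}.
\end{equation}
Define
$$
\Pi=\sum_{j=0}^{2\ell}\int G_j(\cdot,X')\,d\nu(X').
$$
By \eqref{Gj} and \eqref{dyadic} with $S=\sqrt T$, the $j$-th integral converges absolutely and is $O(\rho^jT^{\frac{k-j}2})$. At time $-T$ we have $\rho\geq\sqrt T$, whence the bound on $\|\Pi\|_T$. Continuity follows from dominated convergence.

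\step3 Nearby sources. The function $g=(r^2+\varepsilon^2)^{-\delta/2}$ satisfies
$$-\A g\geq\delta(N-2-\delta)(r^2+\varepsilon^2)^{-1-\delta/2}.$$
We apply \eqref{duhamel} to $g$ and let $\varepsilon\to0$:
$$
\int_{t'=-T}G\,r'^{-\delta}\,d\mu'+\delta(N-2-\delta)\int_{-T}^t\int G\,r'^{-2-\delta}\,d\mu'dt'\leq r^{-\delta}.
$$
If $|x|\leq1$ and $\rho'\leq2\rho$, then $\Wh(X')\lesssim\rho^{k+\delta}r'^{-\delta}$. Hence
\begin{equation}\label{near}
\int_{\rho'\leq2\rho}G(X,X')\,d|\nu|(X')\lesssim\rho^{k+\delta}r^{-\delta}=W.
\end{equation}

\step4 Conclusion. We split
$$
w-\Pi=\int_{\rho'\leq2\rho}G\,d\nu-\sum_{j=0}^{2\ell}\int_{\rho'\leq2\rho}G_j\,d\nu+\int_{\rho'>2\rho}\Big(G-\sum_{j=0}^{2\ell}G_j\Big)d\nu .
$$
The first term is bounded by \eqref{near}. The others are $O(\rho^k)$ by \eqref{Gj}, \eqref{Grem} and \eqref{dyadic} with $S=2\rho$, and $\rho^k\leq W$.
\end{proof}

\section{Setting up the bootstrap argument}

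\subsection{The reconnection function and the profile}

In the original variables, the scale \eqref{lawD} of the soliton is $\la(t,z)=\Theta^{1/\alpha}$, where
\begin{equation}\label{Theta}
\Theta(t,z)=(b^*)^{\frac\alpha2}|t|^\ell\Big[1+a^*P_{2\ell}\Big(\frac z{\sqrt{|t|}}\Big)\Big],\qquad t<0.
\end{equation}
As $P_{2\ell}$ is even, $\Theta$ is a polynomial in $(t,z)$, homogeneous of degree $2\ell$. It is positive for $t\leq0$, except at $(t,z)=(0,0)$. By homogeneity,
\begin{equation}\label{lambda}
\la\simeq\sigma^\beta,\qquad \sigma|\pa_z\la|+\sigma^2|\pa_t\la|+\sigma^2|\pa_z^2\la|\lesssim\la .
\end{equation}
Let $\kappa_0=1$ and $\kappa_j=\kappa_{j-1}/\big(2j(2j+N-2)\big)$, and define
$$
H=c_0\sum_{j=0}^\ell\kappa_j\,r^{2j}\,(\pa_t-\pa_z^2)^j\Theta .
$$
From $\A r^{2j}=2j(2j+N-2)r^{2j-2}$ and $(\pa_t-\pa_z^2)^{\ell+1}\Theta=0$ we get $\pa_tH=\A H$. The polynomial $H$ is homogeneous of degree $2\ell$, so
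\begin{equation}\label{H}
|H|\lesssim\rho^{2\ell},\qquad |H-c_0\la^\alpha|\lesssim r^2\rho^{2\ell-2}.
\end{equation}
For $-1\leq t<0$, our profile is the smooth compactly supported function
$$
U=\chi(|x|)\,Q_\la(r)-Z\,(H-c_0\la^\alpha),\qquad\text{where}\quad Z=\chi(|x|)\,\frac{1-\chi(r/\la)}{r^\gamma}.
$$
We measure the distance to $Q_\la$ with the weight
$$
\omega=\frac{\rho^{2\ell}}{(\la+r)^\gamma}\quad\text{for }|x|\leq1,\qquad\omega=1\quad\text{for }|x|>1.
$$
By \eqref{lambda} we have $\la+r\gtrsim\min\{1,\rho\}^\beta$. For $|x|\leq1$ we also have $\la+r\lesssim1$ and $\rho^{2\ell}\lesssim\la^\alpha+r^{2\ell}\lesssim(\la+r)^\alpha$. Hence
\begin{equation}\label{omega}
\rho^{2\ell}\lesssim\omega\lesssim(\la+r)^{-m}\quad\text{for }|x|\leq1,\qquad\qquad Q_\la\lesssim1\quad\text{for }|x|\geq1.
\end{equation}
Moreover $\rho^{2\ell}Z\lesssim\omega$ everywhere, so that \eqref{H} gives
\begin{equation}\label{UQ}
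|U-Q_\la|\lesssim\omega\quad\text{everywhere},\qquad |U-Q_\la|\lesssim\frac{r^2}{\rho^2}\,\omega\quad\text{for }|x|\leq1.
\end{equation}

\subsection{Bootstrap}

Fix $\varphi\in\mathcal C$ with $\|\varphi\|_{L^\infty}\leq T^{\ell+1}$. For $q$ in the closed unit ball $\mathcal B$ of $(\mathcal H,\|\cdot\|_T)$, let $u_q$ be the maximal solution of \eqref{heat} with data
\begin{equation}\label{data}
u_q(-T)=(U-Zq)(-T)+\varphi\in\mathcal C,
\end{equation}
and let $h_q=r^\gamma(\Phi-u_q)$. Since $\omega\gtrsim T^\ell$ at time $-T$,
\begin{equation}\label{init}
|u_q-U|\lesssim(\|q\|_T+T)\,\omega\qquad\text{at }t=-T.
\end{equation}
The bootstrap involves the single quantity
$$
\N_q(t)=\sup_{-T\leq t'\leq t}\Big\|\frac{u_q-Q_\la}{\omega}(t')\Big\|_{L^\infty},\qquad -T\leq t<0,
$$
with $\N_q(t)=+\infty$ if $u_q$ does not exist up to time $t$. On compact subintervals of $[-T,0)$, the functions $Q_\la$, $\omega$ and $1/\omega$ are bounded and continuous in time, uniformly in $x$. Thus $\N_q(t)$ is continuous in $(q,t)$ as long as $u_q$ exists, and it tends to $+\infty$ if $u_q$ blows up at a negative time. By \eqref{UQ} and \eqref{init},
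\begin{equation}\label{N0}
\N_q(-T)\lesssim1.
\end{equation}
The tube in which we will use barriers has radius $R\la$, where
\begin{equation}\label{R}
R(t,z)=\sigma^{-\kappa},\qquad\kappa=\frac{2(\beta-1)}{\alpha+3}<\beta-1,\qquad\text{so that}\quad\frac{\la^2}{\sigma^2}\simeq R^{-\alpha-3}.
\end{equation}

\begin{proposition}[Bootstrap]\label{boot}
There exist $K\gg1$ and $0<\rho_0\ll1$ such that the following holds for all small enough $T$. For every $\varphi$ as above there is $q\in\mathcal B$ such that $u_q$ exists on $[-T,0)$ and satisfies
\begin{align}
|u_q-Q_\la|&\leq K\omega&&\text{everywhere},\label{b1}\\
|u_q-Q_\la|&\lesssim R^{-\frac\delta2}\omega&&\text{for }|z|\leq\rho_0,\ r\leq R\la.\label{b2}
\end{align}
\end{proposition}

The constants are chosen in the following order: first $K$ large, then $\rho_0$ small depending on $K$, then $T\leq\rho_0^2$ small depending on both. Implicit constants do not depend on $K,\rho_0,T,\varphi,q$ unless this is indicated.

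\subsection{Size of the sources}

\begin{lemma}[Initial error and nonlinear term]\label{sources}
Let $q\in\mathcal B$ and $w_q=(h_q-H-q)(-T)$. Then $|w_q|\lesssim\Wh(-T,\cdot)$. At any time $t$ such that $\N_q(t)\leq2K$, we have $|F(u_q)|\lesssim_Kr^{-2}\Wh$.
\end{lemma}

\begin{proof}
\step1 Initial error. For $|x|\leq1$, \eqref{data} gives
$$
w_q=\big[r^\gamma(\Phi-Q_\la)-c_0\la^\alpha\big]-\chi(r/\la)\,(H-c_0\la^\alpha+q)-r^\gamma\varphi .
$$
The first term is $O(\rho^{2\ell}(\la/r)^\delta)$ by \eqref{Q2}. So is the second one, which is $O(\rho^{2\ell})$ and supported in $r\leq2\la$. Both are $O(W)$ because $\la\lesssim\rho^\beta$. The third one is at most $T^{\ell+1}\leq T^{k/2}\leq\rho^k\leq W$. For $|x|>1$ we have $|u_q(-T)|\lesssim1$, and hence $|w_q|\lesssim\rho^\gamma+\rho^{2\ell}\lesssim\Wh$.

\step2 Nonlinear term. Let $|x|\leq1$. We write $h_q=r^\gamma(\Phi-Q_\la)-r^\gamma(u_q-Q_\la)$. Then \eqref{Q2}, the definition of $\omega$ and \eqref{omega} give
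\begin{equation}\label{crude}
|h_q|\lesssim_K\min\{\rho^{2\ell},r^\alpha\}.
\end{equation}
In particular $\zeta=u_q/\Phi=1-h_q/(c_\infty r^\alpha)$ is bounded in terms of $K$. For any $p>1$, $f(\zeta)-1-p(\zeta-1)=O((\zeta-1)^2)$ on bounded sets. Therefore
$$
|F(u_q)|\lesssim_Kr^\gamma\Phi^p(\zeta-1)^2\lesssim\frac{h_q^2}{r^{2+\alpha}}\lesssim_K\frac{(\rho^{2\ell})^{1+\frac\delta\alpha}(r^\alpha)^{1-\frac\delta\alpha}}{r^{2+\alpha}}=\frac W{r^2}.
$$
For $|x|>1$ we have $|u_q|\lesssim_K1$. As $\gamma>\alpha>2$, this gives $|F(u_q)|\lesssim_Kr^\gamma+r^{\gamma-2}+r^{\alpha-2}\lesssim\rho^\gamma\leq r^{-2}\Wh$.
\end{proof}

\subsection{Choice of the parameter}\label{secchoice}

We now select $q$, before knowing that the solution remains in the bootstrap regime. Let
$$
t^*(q)=\sup\{t\in[-T,0):\ \N_q(t)\leq K\}.
$$
By \eqref{N0}, $t^*(q)>-T$ for $K$ large.

\begin{lemma}[Cancellation of the low order terms]\label{choice}
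For $T$ small enough there exists $q\in\mathcal B$ such that $\|q\|_T\lesssim_KT^{\frac{k-2\ell}2}$ and
\begin{equation}\label{outer}
|h_q-H|\lesssim_KW\qquad\text{for }|x|\leq1,\ -T\leq t<t^*(q).
\end{equation}
\end{lemma}

\begin{proof}
For $q\in\mathcal B$ and $-T\leq t<0$, we switch the source off when the solution leaves the bootstrap regime:
$$
F_q(t)=\chi\Big(\frac{\N_q(t)}K\Big)F(u_q(t)),\qquad\text{with }F_q(t)=0\text{ if }\N_q(t)=+\infty.
$$
For fixed $(t,x)$ with $r>0$, this is continuous in $q$. Indeed, if $u_q$ exists at time $t$, this is continuous dependence on the data. If it does not, then $\N_q(t_1)>2K$ at some earlier time $t_1$ at which it exists. The same inequality holds for all $\tilde q$ close to $q$, and then $F_{\tilde q}(t)=0$.

By Lemma \ref{sources}, the pairs $(w_q,F_q)$ satisfy \eqref{hyp} up to a factor depending only on $K$. By Proposition \ref{linear}, the map $q\mapsto-\Pi(w_q,F_q)$ is continuous from $\mathcal B$ to $\mathcal H$, and its values have norm $\lesssim_KT^{\frac{k-2\ell}2}$. For $T$ small it sends $\mathcal B$ into itself. Brouwer's theorem gives $q\in\mathcal B$ with
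$$q=-\Pi(w_q,F_q).$$
On $[-T,t^*(q))$ we have $F_q=F(u_q)$. By \eqref{eqh}, on this interval $w=h_q-H-q$ solves $\pa_tw-\A w=F_q$ with $w(-T)=w_q$, so it is given by \eqref{duhamel}. Then $h_q-H=w-\Pi(w_q,F_q)$, and \eqref{outer} follows from \eqref{linest}, by continuity at $t=-T$.
\end{proof}

We fix this $q$ and write $u,h,\N,t^*$ for $u_q,h_q,\N_q,t^*(q)$. Since $k-2\ell<1$, \eqref{init} becomes
\begin{equation}\label{init2}
|u-U|\lesssim_KT^{\frac{k-2\ell}2}\,\omega\qquad\text{at }t=-T.
\end{equation}

\section{$L^\infty$ bound through the comparison principle}

In this section $-T\leq t<t^*$, so that $|u-Q_\la|\leq K\omega$.

\subsection{Away from the origin}

At a fixed distance from the origin, the solution has no time to move.

\begin{lemma}[Far away bound]\label{far}
Given $K$, $\rho_0$ and $\varepsilon>0$, for all small enough $T$ we have
$$|u-U|\leq\varepsilon\qquad\text{for }|x|\geq\rho_0,\ -T\leq t<t^*.$$
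\end{lemma}

\begin{proof}
Let $\Omega=\{|x|\geq\rho_0/2\}$. There $\la+r\gtrsim\rho_0^\beta$, so $|u|$, $|U|$ and $\omega$ are bounded by some $M=M(K,\rho_0)$. The function $U$ extends continuously to $[-1,0]\times\Omega$. Indeed, near $(t,z)=(0,0)$ the variable $r$ is bounded below, $\chi(r/\la)=0$, and $Q_\la\to\Phi$. Since $U=0$ for $|x|\geq2$, it is uniformly continuous on this set.

By this and \eqref{init2}, we can choose $A\geq8M/\rho_0^2$, independent of $T$, such that for $T$ small
$$
|u(-T,x)-U(-T,x_0)|\leq\frac\varepsilon2+A|x-x_0|^2\qquad\text{for all }x,x_0\in\Omega.
$$
Let $|x_0|\geq\rho_0$. On the ball $|x-x_0|\leq\rho_0/2$ we have $|\pa_tu-\Delta u|\leq M^p$, and on its boundary $A|x-x_0|^2\geq2M$. The maximum principle on this ball gives
$$
|u(t,x)-U(-T,x_0)|\leq\frac\varepsilon2+A|x-x_0|^2+\big(2(d+1)A+M^p\big)(t+T).
$$
We take $x=x_0$ and $T$ small, and use the uniform continuity of $U$ in time.
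\end{proof}

\subsection{Near the axis}

Consider the tube
$$
\mathcal T=\{(t,x):\ -T\leq t<t^*,\ |z|\leq\rho_0,\ r\leq R\la\}.
$$
In $\mathcal T$ we have $\sigma\leq2\rho_0$, so $R\geq(2\rho_0)^{-\kappa}$ is as large as we wish. By \eqref{R}, $r^2/\sigma^2\lesssim R^{-\alpha-1}$ in $\mathcal T$. Thus for $\rho_0$ small, all points of $\mathcal T$ satisfy
\begin{equation}\label{tube}
|x|\leq1,\qquad\rho\simeq\sigma,\qquad\frac{r^2}{\rho^2}\lesssim R^{-\delta},\qquad\omega\simeq\frac{\la^\alpha}{(\la+r)^\gamma}.
\end{equation}

\begin{lemma}[Bound in the tube]\label{inner}
For $\rho_0$ small depending on $K$, and then $T$ small,
$$|u-Q_\la|\lesssim R^{-\frac\delta2}\,\omega\qquad\text{in }\mathcal T,$$
with a constant independent of $K$.
\end{lemma}

\begin{proof}
\step1 Boundary values. The parabolic boundary of $\mathcal T$ consists of its points where $r=R\la$, or $t=-T$, or $|z|=\rho_0$. We claim that on this boundary
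\begin{equation}\label{bdry}
|u-Q_\la|\lesssim_KR^{-\delta}\omega .
\end{equation}
Where $r=R\la$, we write
$$
r^\gamma(Q_\la-u)=(h-H)+(H-c_0\la^\alpha)+\big[c_0\la^\alpha-r^\gamma(\Phi-Q_\la)\big].
$$
There $W\simeq\la^\alpha R^{-\delta}$. The three terms are $\lesssim_K\la^\alpha R^{-\delta}$, by \eqref{outer}, by \eqref{H} and \eqref{tube}, and by \eqref{Q2} respectively. As $\la^\alpha r^{-\gamma}\simeq\omega$, this is \eqref{bdry}.

On the other two parts it suffices to bound $u-U$, since $|U-Q_\la|\lesssim R^{-\delta}\omega$ in $\mathcal T$ by \eqref{UQ} and \eqref{tube}. At $t=-T$ we use \eqref{init2} and
$$T^{\frac{k-2\ell}2}\leq\sigma^{(\beta-1)\delta}\leq R^{-\delta}.$$
Where $|z|=\rho_0$ we have $R^{-\delta}\omega\gtrsim\rho_0^{\kappa\delta+2\ell}$, and we use Lemma \ref{far} with $\varepsilon=\rho_0^{\kappa\delta+2\ell}$.

\step2 The barriers. Define
$$
u_\pm=(1\mp\xi)\,Q_{\la_\pm}(r),\qquad\la_\pm=(1\mp R^{-\frac\delta2})\la,\qquad\xi=R^{-\alpha-\delta}.
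$$
These functions are positive and smooth in $\mathcal T$, including on the axis. We integrate $\mu\pa_\mu Q_\mu=-(\Lambda Q)_\mu$ between $\la$ and $\la_\pm$. By \eqref{Q1} and \eqref{tube}, in $\mathcal T$,
$$
\pm(Q_{\la_\pm}-Q_\la)\simeq R^{-\frac\delta2}\omega,\qquad\xi Q_{\la_\pm}\simeq\xi\Big(1+\frac r\la\Big)^\alpha\omega\lesssim R^{-\delta}\omega .
$$
Hence for $\rho_0$ small
\begin{equation}\label{order}
\pm(u_\pm-Q_\la)\simeq R^{-\frac\delta2}\omega\qquad\text{in }\mathcal T.
\end{equation}
Together with \eqref{bdry}, this shows that $u_-<u<u_+$ on the parabolic boundary, provided $\rho_0$ is small depending on $K$.

\step3 Differential inequalities. For fixed $(t,z)$, $Q_{\la_\pm}$ is a steady state in the variable $y$. Therefore
$$
\pa_tu_\pm-\Delta u_\pm-f(u_\pm)=(\pa_t-\pa_z^2)u_\pm+\big[(1\mp\xi)-(1\mp\xi)^p\big]Q_{\la_\pm}^p .
$$
The bracket has the sign $\pm$ and size comparable to $\xi$. In $\mathcal T$ we have $Q_{\la_\pm}^{p-1}\gtrsim(R\la)^{-2}$. So by \eqref{R} the last term has the sign $\pm$ and size
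$$
\gtrsim\frac{R^{-\alpha-\delta-2}}{\la^2}\,Q_{\la_\pm}\simeq\frac{R^{1-\delta}}{\sigma^2}\,Q_{\la_\pm}.
$$
On the other hand $\xi$ and $R$ are powers of $\sigma$. By \eqref{lambda}, the functions $\log\la_\pm$ and $\log(1\mp\xi)$ have $\pa_z$ derivatives of size $O(\sigma^{-1})$, and $\pa_t$ and $\pa_z^2$ derivatives of size $O(\sigma^{-2})$. Since $|\Lambda Q|+|\Lambda^2Q|\lesssim Q$, the chain rule gives
$$
|(\pa_t-\pa_z^2)u_\pm|\lesssim\frac1{\sigma^2}\,Q_{\la_\pm}.
$$
As $\delta<1$, we conclude that for $\rho_0$ small
\begin{equation}\label{strict}
\pm\big(\pa_tu_\pm-\Delta u_\pm-f(u_\pm)\big)>0\qquad\text{in }\mathcal T.
\end{equation}

\step4 Comparison. The sets $\mathcal T\cap\{t\leq t_1\}$, $t_1<t^*$, are compact. If $u_-<u<u_+$ failed in $\mathcal T$, there would be a first time at which $u$ touches one of the barriers $u_\pm$. By step 2 the contact point is not on the parabolic boundary. At this point $g=\pm(u_\pm-u)$ satisfies $g=0$, $\pa_tg\leq0$ and $\Delta g\geq0$, which contradicts \eqref{strict}. Hence $u_-<u<u_+$ in $\mathcal T$, and the lemma follows from \eqref{order}.
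\end{proof}

\section{Closing the bootstrap}

\subsection{Proof of Proposition \ref{boot}}

We claim that there is a constant $C_1$, independent of $K$, such that for $\rho_0$ and $T$ chosen small in this order
\begin{equation}\label{improved}
|u-Q_\la|\leq C_1\omega\qquad\text{on }[-T,t^*)\times\R^{d+1}.
\end{equation}
We distinguish three regions.

In $\mathcal T$, this follows from Lemma \ref{inner}.

For $|x|\geq\rho_0$, we have $\omega\gtrsim\rho_0^{2\ell}$ by \eqref{omega}. The claim follows from \eqref{UQ} and Lemma \ref{far} with $\varepsilon=\rho_0^{2\ell}$.

It remains to consider $|x|\leq\rho_0$ and $r\geq R\la$. There $\omega\simeq\rho^{2\ell}r^{-\gamma}$, and
$$\frac{\rho^\beta}r\lesssim\frac\la r+r^{\beta-1}\leq\frac1R+\rho_0^{\beta-1}\lesssim\rho_0^\kappa.$$
By \eqref{Q2}, \eqref{H}, \eqref{outer} and \eqref{defW}, for some constant $C(K)$,
$$
|u-Q_\la|\leq\frac{r^\gamma(\Phi-Q_\la)+|H|+|h-H|}{r^\gamma}\lesssim\big(1+C(K)\rho_0^{\kappa\delta}\big)\,\omega .
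$$
We take $\rho_0$ so small that $C(K)\rho_0^{\kappa\delta}\leq1$, and \eqref{improved} is proved.

Now fix $K\geq2C_1$, larger than the constant in \eqref{N0}. If $t^*<0$, then $u$ is bounded on $[-T,t^*)$ and extends beyond $t^*$. By \eqref{improved} and continuity, $\N<K$ slightly after $t^*$, which contradicts the definition of $t^*$. Hence $t^*=0$. This proves \eqref{b1}, and \eqref{b2} is Lemma \ref{inner}.\qed

\subsection{Proof of Theorem \ref{main}}

Let
$$u_*=U(-T),\qquad\mathcal E=\{(Zq)(-T):\ q\in\mathcal H\}\subset\mathcal C.$$
Given $\varphi$, Proposition \ref{boot} provides a solution $u$ on $[-T,0)$ whose data \eqref{data} is $u_*+\varphi+e$ with $e\in\mathcal E$.

Let us estimate $u-Q_\la$. In $\mathcal T$, it is $O(R^{-\delta/2}\la^{-m})$ by \eqref{b2} and \eqref{omega}. For $|x|\leq\rho_0$ and $r\geq R\la$, it is $O_K((R\la)^{-m})$ by \eqref{b1} and \eqref{omega}. Both quantities are $O_K(\sigma^{2\epsilon-\beta m})$, where
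$$2\epsilon=\kappa\min\{\delta/2,m\}<\beta m.$$
For $|x|\geq\rho_0$, $u-Q_\la$ is bounded. Since $\sigma\geq\sqrt{|t|}$, we obtain
\begin{equation}\label{final}
|t|^{\frac{\beta m}2}\,\|u(t)-Q_\la\|_{L^\infty}\lesssim_{K,\rho_0}|t|^\epsilon,\qquad-T\leq t<0.
\end{equation}

We translate time back, so that $|t|$ becomes $T-t$. By \eqref{Theta}, the function $Q_\la$ becomes $D^{-m}Q(r/D)$ in the variables \eqref{selfsim}, with $D$ given by \eqref{lawD}. Then $\|V\|_{L^\infty}=(T-t)^{m/2}\|u-Q_\la\|_{L^\infty}$ and $b=b^*(T-t)^{\beta-1}$, so \eqref{final} is \eqref{decayV}. Next, $\max Q=Q(0)=1$ gives
$$
\|Q_\la\|_{L^\infty}=\big(\min_z\la\big)^{-m}=\frac c{(T-t)^{\frac{\beta m}2}},\qquad c=(b^*)^{-\frac m2}\Big(\min_{\R}\,(1+a^*P_{2\ell})\Big)^{-\frac m\alpha}.
$$
As $\frac{\beta m}2=\frac2{p-1}\frac\ell\alpha$, this and \eqref{final} prove \eqref{speed}. In particular $u$ blows up at time $T$. Finally, by \eqref{b1}, \eqref{omega} and $\la+r\gtrsim\min\{1,|x|\}^\beta$, the solution stays bounded outside every neighbourhood of the origin. Theorem \ref{main} is proved.\qed

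\begin{thebibliography}{99}

\bibitem{Be} L. Bers, Local behavior of solutions of general linear elliptic equations, Comm. Pure Appl. Math. 8 (1955), 473--496.

\bibitem{Co} C. Collot, Nonradial type II blow up for the energy-supercritical semilinear heat equation, Anal. PDE 10 (2017), 127--252.

\bibitem{CMR} C. Collot, F. Merle, P. Rapha\"el, Strongly anisotropic type II blow up at an isolated point, J. Amer. Math. Soc. 33 (2020), 527--607. We refer to the preprint version, On strongly anisotropic type II blow up, arXiv:1709.04941.

\bibitem{DMWZ} M. del Pino, M. Musso, J. Wei, Y. Zhou, Collapsing-tube type II blow-up for the energy-supercritical heat equation, arXiv:2607.16733.

\bibitem{GK} Y. Giga, R. V. Kohn, Asymptotically self-similar blow-up of semilinear heat equations, Comm. Pure Appl. Math. 38 (1985), 297--319.

\bibitem{GNW} C. Gui, W.-M. Ni, X. Wang, On the stability and instability of positive steady states of a semilinear heat equation in $\R^n$, Comm. Pure Appl. Math. 45 (1992), 1153--1181.

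\bibitem{Ha} Q. Han, On the Schauder estimates of solutions to parabolic equations, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 27 (1998), 1--26.

\bibitem{HV} M. A. Herrero, J. J. L. Vel\'azquez, Explosion de solutions d'\'equations paraboliques semilin\'eaires supercritiques, C. R. Acad. Sci. Paris S\'er. I Math. 319 (1994), 141--145; and A blow up result for semilinear heat equations in the supercritical case, unpublished preprint.

\bibitem{KS} P. Karageorgis, W. A. Strauss, Instability of steady states for nonlinear wave and heat equations, J. Differential Equations 241 (2007), 184--205.

\bibitem{Li} Y. Li, Asymptotic behavior of positive solutions of equation $\Delta u+K(x)u^p=0$ in $\R^n$, J. Differential Equations 95 (1992), 304--330.

\bibitem{Mi} N. Mizoguchi, Type-II blowup for a semilinear heat equation, Adv. Differential Equations 9 (2004), 1279--1316.

\bibitem{MS} A. Mukai, Y. Seki, Refined construction of type II blow-up solutions for semilinear heat equations with Joseph--Lundgren supercritical nonlinearity, Discrete Contin. Dyn. Syst. 41 (2021), 4847--4885.

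\bibitem{QS} P. Quittner, Ph. Souplet, Superlinear parabolic problems. Blow-up, global existence and steady states, Birkh\"auser, Basel, 2007.

\bibitem{RY} D. Revuz, M. Yor, Continuous martingales and Brownian motion, third edition, Springer, Berlin, 1999.

\bibitem{Sz} G. Sz\'ekelyhidi, Minimal hypersurfaces with cylindrical tangent cones, arXiv:2107.14786.

\end{thebibliography}

\end{document}
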